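\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gm}[1]{\langle #1\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Jac}{\mathcal{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Uniqueness Theorem for Multi-sector Gravity Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multi-sector gravity model of trade with input-output linkages, tariffs and external economies of scale. We give a condition on the homogeneity matrices of the technologies under which equilibrium wages and prices exist and are unique, for any number of countries and any trade costs. For economies without intermediate goods, this proves the uniqueness conjecture of Kucheryavyy, Lyn and Rodr\'iguez-Clare. We show that the condition is essentially necessary for a common technology without tariffs. For the Caliendo--Parro model we obtain uniqueness below an explicit tariff level, and multiple equilibria for larger tariffs.
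\end{abstract}

\maketitle

\section{Introduction}
Multi-sector gravity models are the standard tool for computing the effects of trade and industrial policy \cite{CP,CRC}. Their predictions are unambiguous only if the equilibrium is unique. This question is well understood for one sector \cite{AL,AAT}, and for several sectors that produce from labour alone under constant returns \cite{BGKK}. Much less is known in the presence of economies of scale or of input-output linkages between sectors.

Kucheryavyy, Lyn and Rodr\'iguez-Clare \cite{KLR17,KLR} introduced a model with industry-level economies of scale that contains the multi-sector versions of the Eaton--Kortum, Krugman and Melitz--Pareto models. They considered the condition that the trade elasticity times the scale elasticity is at most one in every sector, and proved that it gives uniqueness for two countries and for frictionless trade. On the basis of extensive simulations, they suggested that it does so for any number of countries with costly trade. We call this the KLR conjecture. More recently, Bartelme, Jiang, Kucheryavyy and Rodr\'iguez-Clare \cite{BJKR} added input-output linkages and found a uniqueness condition for a single small open economy.

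We approach the many-country problem with an idea from the Perron--Frobenius theory of Gautier, Tudisco and Hein \cite{GTH}. They split the variables of a map into blocks, record in a homogeneity matrix how the blocks scale, and weight the distances in the blocks by a Perron vector of this matrix. A map that expands the unweighted metric can be non-expansive in the weighted one. In a trade model the blocks are the sectors, and the homogeneity matrix consists of the output elasticities. The idea applies directly to the price equations. The full equilibrium system is not order-preserving, so for it we replace the maximum over countries by an average against the geometric mean of two equilibrium flows. The right weights then come from the squared output elasticities divided by the cost shares.

If such weights exist, we prove that an equilibrium exists and is unique, with no restriction on the number of countries, their sizes or the level of trade costs. This settles the KLR conjecture, including the borderline Krugman and Melitz cases in which industries may shut down, and extends it to input-output linkages and tariffs. We also prove a converse. It shows that the condition for a small open economy is not sufficient in a world of many countries, and that the model of Caliendo and Parro \cite{CP} can have several equilibria.

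Each section opens with its main statements, and the proofs follow the necessary lemmas. Section~\ref{sec:weights} introduces the weights and solves the price equations. Existence is proved in Section~\ref{sec:exist} and uniqueness, our main result, in Section~\ref{sec:unique}. Section~\ref{sec:mult} contains the converse. In Section~\ref{sec:appl} we specialise the results to the models above and compare them with earlier work.

\subsection{Notation and preliminaries}
We write $[N]=\{1,\dots,N\}$ and denote the spectral radius by $\rho(\cdot)$. Countries are indexed by $i,n\in[N]$ and sectors by $k\in[K]$. Inputs are indexed by $s\in\{0,\dots,K\}$, where input $0$ is labour. The producers of good $k$ in country $i$ form the \emph{industry} $(i,k)$. Its buyers in country $n$ form the \emph{market} $(n,k)$.

\begin{defi}
An \emph{economy} consists of the following data.
\begin{enumerate}
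\item Labour endowments $L_i>0$ and consumption shares $\mu_{nk}>0$ with $\sum_k\mu_{nk}=1$.
\item Cost shares $a_{iks}\ge0$ with $\sum_{s=0}^Ka_{iks}=1$ and $a_{ik0}>0$.
\item Output elasticities $h_{iks}\ge a_{iks}$, with $h_{iks}=0$ whenever $a_{iks}=0$.
\item Trade elasticities $\eps_k>0$, and tariffs $t_{ink}\ge0$ levied by $n$ on good $k$ from $i$.
\item Trade weights $\kappa_{ink}\ge0$. We require that $\kappa_{iik}>0$ for all $i,k$, and that some sector $k_*$ has $\kappa_{ink_*}>0$ for all $i,n$.
\end{enumerate}
\end{defi}
The trade weights collect productivities, tastes and trade costs. Zero weights allow for non-traded goods. We set
\[
\psi_{ik}=\sum_{s=0}^Kh_{iks}-1,\qquad \alpha_{ik}=\eps_k\psi_{ik},\qquad \gamma_k=1+\frac1{\eps_k},\qquad \bar t_k=\max_{i,n}t_{ink}.
\]
The number $\psi_{ik}\geq0$ is the scale elasticity. An industry is \emph{critical} if $\alpha_{ik}=1$.

The unknowns are wages $w_i$, price indices $P_{nk}$, incomes $I_n$, expenditures $E_{nk}$ and sales $Y_{ik}$. We put $P_{i0}=w_i$ and $W_i=w_iL_i$. Industry $(i,k)$ spends $a_{iks}Y_{ik}$ on input $s$, and its output is proportional to $\prod_s(Y_{ik}/P_{is})^{h_{iks}}$. When $Y_{ik}>0$, its price is therefore, in suitable units,
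\[
p_{ik}=c_{ik}Y_{ik}^{-\psi_{ik}},\qquad\text{where}\qquad c_{ik}=\prod_{s=0}^KP_{is}^{h_{iks}}.
\]
With the convention $0^0=1$, the trade shares, the revenues net of tariffs and the market access terms are
\[
\lambda_{ink}=\kappa_{ink}Y_{ik}^{\alpha_{ik}}\Big(\frac{P_{nk}}{c_{ik}}\Big)^{\eps_k},\qquad
R_{ink}=\frac{\lambda_{ink}E_{nk}}{1+t_{ink}},\qquad
D_{ik}=\sum_n\frac{\kappa_{ink}P_{nk}^{\eps_k}E_{nk}}{1+t_{ink}}.
\]
For $Y_{ik}>0$ the first formula is the gravity equation $\lambda_{ink}=\kappa_{ink}(P_{nk}/p_{ik})^{\eps_k}$.

\begin{defi}
An \emph{equilibrium} consists of positive $w,P,I,E$ and nonnegative $Y$ such that, for all $i,n\in[N]$ and $k,s\in[K]$,
\begin{align}
&\textstyle\sum_i\lambda_{ink}=1,\label{E1}\\
&\textstyle W_i=\sum_ka_{ik0}Y_{ik},\label{E2}\\
&\textstyle I_n=W_n+\sum_{i,k}t_{ink}R_{ink},\label{E3}\\
&\textstyle E_{ns}=\mu_{ns}I_n+\sum_ka_{nks}Y_{nk},\label{E4}\\
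&Y_{ik}^{1-\alpha_{ik}}\ge c_{ik}^{-\eps_k}D_{ik},\quad\text{with equality if }Y_{ik}>0.\label{E5}
\end{align}
\end{defi}
Negative powers of $0$ are read as $\infty$. Condition \eqref{E5} implies $Y_{ik}=\sum_nR_{ink}$, and it forces $Y_{ik}>0$ when $\alpha_{ik}<1$. For a critical industry it is the complementary slackness condition of \cite{KLR}: the industry is inactive only if entry is not profitable. A positive multiple of an equilibrium is again an equilibrium, so uniqueness always means uniqueness up to such a factor. Finally, summing \eqref{E3} and \eqref{E4} and using \eqref{E1} gives Walras' law,
\begin{equation}\label{walras}
\sum_{i,n,k}R_{ink}=\sum_iW_i+\sum_{i,k}(1-a_{ik0})Y_{ik}.
\end{equation}

\section{Admissible weights and contraction of prices}\label{sec:weights}
Our existence and uniqueness results share one hypothesis. In it, and below, terms with $a_{iks}=0$ are omitted.

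\begin{defi}
A vector $\omega=(\omega_0,\dots,\omega_K)$ of positive numbers with $\omega_0=1$ is \emph{admissible} if
\begin{equation}\label{adm}
(1+\bar t_k)\sum_{s=0}^K\frac{h_{iks}^2}{a_{iks}}\,\omega_s^2\ \le\ \omega_k^2\ \le\ \gamma_k^2\qquad\forall i\in[N],\ k\in[K].
\end{equation}
\end{defi}
These inequalities are linear in the $\omega_k^2$, and they do not involve $\kappa$, $L$ or $\mu$.

For fixed positive $w$ and $Y$, equation \eqref{E1} reads $P=F(P)$, where
\[
F_{nk}(P)=\Big(\sum_i\kappa_{ink}Y_{ik}^{\alpha_{ik}}c_{ik}^{-\eps_k}\Big)^{-1/\eps_k}.
\]
We say that the technology is \emph{common} if $a_{iks}=a_{ks}$ and $h_{iks}=h_{ks}$ do not depend on $i$. In that case, multiplying each block $(P_{ns})_n$ by $\theta_s$ multiplies the $k$-th block of $F$ by $\prod_{s\ge1}\theta_s^{h_{ks}}$. Thus $F$ is order-preserving and multi-homogeneous in the sense of \cite{GTH}, with homogeneity matrix $H=(h_{ks})_{k,s\in[K]}$. The next theorem adapts the contraction principle of \cite{GTH}. We use a weighted maximum of Thompson metrics instead of a weighted sum, so that the matrix may vary with the country.

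\begin{thm}\label{thm:price}
Let $\omega$ be admissible. Then $r=\max_{i,k}\omega_k^{-1}\sum_{s=1}^Kh_{iks}\omega_s<1$, and $F$ is $r$-Lipschitz for the metric
\[
\dist_\omega(P,P')=\max_{n,k}\,\omega_k^{-1}\,\big|\ln (P'_{nk}/P_{nk})\big|.
\]
Consequently \eqref{E1} has a unique positive solution $P$, and this solution depends continuously on the positive vectors $w$ and $Y$.
\end{thm}

For a common technology the hypothesis has a closed form. Define
\begin{equation}\label{defg}
B=\Big(\frac{h_{ks}^2}{a_{ks}}\Big)_{k,s\in[K]},\qquad b=\Big(\frac{h_{k0}^2}{a_{k0}}\Big)_{k\in[K]},\qquad g=\sum_{l\ge0}B^lb\in(0,\infty]^K.
\end{equation}

\begin{prop}\label{prop:g}
An economy with a common technology and no tariffs has an admissible vector if and only if $g_k\le\gamma_k^2$ for all $k\in[K]$.
\end{prop}

\subsection{Properties of admissible weights}
For an admissible $\omega$ we write $\xi_k=\omega_k/\sqrt{1+\bar t_k}$.

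\begin{lem}\label{lem:weights}
Let $\omega$ be admissible. Every industry satisfies
\begin{equation}\label{chain}
1\le1+\psi_{ik}\le\sum_{s=0}^Kh_{iks}\omega_s\le\xi_k\le\omega_k\le\gamma_k,
\end{equation}
and so $\alpha_{ik}\le1$. If $(i,k)$ is critical, then $\bar t_k=0$ and $\xi_k=\omega_k=\gamma_k$. In that case $\omega_s=1$ and $h_{iks}=\gamma_ka_{iks}$ for every $s$ with $a_{iks}>0$.
\end{lem}
\begin{proof}
Let $\omega_k$ be the smallest of $\omega_1,\dots,\omega_K$. From $h\ge a$ and \eqref{adm} we get $\omega_k^2\ge a_{ik0}+(1-a_{ik0})\omega_k^2$, so all weights are at least $1$. This gives the second inequality in \eqref{chain}. The third follows from \eqref{adm} and the Cauchy--Schwarz inequality, because the cost shares sum to one. The others are immediate.

If $\alpha_{ik}=1$, then $1+\psi_{ik}=\gamma_k$ and the last four inequalities are equalities. Hence $\bar t_k=0$, and $\omega_s=1$ for every input used. Equality in Cauchy--Schwarz makes $h_{iks}/a_{iks}$ independent of $s$, and thus equal to $\gamma_k$.
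\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:price}]
Since $h_{ik0}>0$, \eqref{chain} gives $r<1$. Replacing $P$ by $P'$ changes $\ln c_{ik}$ by at most $r\omega_k\dist_\omega(P,P')$. The same bound holds for $\ln F_{nk}$, because $F_{nk}$ is order-preserving and homogeneous of degree one in $(c_{ik})_i$. Banach's fixed point theorem with parameters gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:g}]
If $\omega$ is admissible, then $x=(\omega_k^2)_{k\in[K]}$ satisfies $x\ge b+Bx$. Iterating gives $g\le x$. Conversely, if $g_k\le\gamma_k^2$ for all $k$, then $g=b+Bg$ shows that $\omega_k=\sqrt{g_k}$ is admissible.
\end{proof}

\section{Existence of equilibria}\label{sec:exist}
Increasing returns make the economy non-convex, and an industry without sales may have an infinite price. As in the proof of the weak Perron--Frobenius theorem in \cite{GTH}, we apply Brouwer's theorem to a positive perturbation and pass to the limit. The weights supply the bounds needed for the second step.

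\begin{thm}\label{thm:exist}
An economy with an admissible vector has an equilibrium.
\end{thm}

\begin{proof}
Let $0<\delta\le1/(NK)$ and $\sigma=1+NK\delta$. For $y$ in the unit simplex of $\R^{N\times K}$, put $Y_{ik}=y_{ik}+\delta$. Define $w$ by \eqref{E2} and $P$ by Theorem \ref{thm:price}. With $\tau_{nk}=\sum_i\lambda_{ink}t_{ink}/(1+t_{ink})<1$, substituting \eqref{E4} into \eqref{E3} gives
\begin{equation}\label{income}
\Big(1-\sum_{s\ge1}\tau_{ns}\mu_{ns}\Big)I_n=W_n+\sum_{s\ge1}\tau_{ns}\sum_ka_{nks}Y_{nk}.
\end{equation}
So \eqref{E3} and \eqref{E4} determine positive $I$ and $E$, continuously in $y$. By \eqref{walras}, the map $y\mapsto(\sigma^{-1}\sum_nR_{ink})_{i,k}$ sends the simplex to itself. At a fixed point,
\begin{equation}\label{fix}
Y_{ik}^{\alpha_{ik}}c_{ik}^{-\eps_k}D_{ik}=\sum_nR_{ink}=\sigma(Y_{ik}-\delta)\le2Y_{ik}.
\end{equation}

We now bound this fixed point. Let $C$ denote positive constants independent of $\delta$, and let $x_{nk}=\ln(P_{nk}/w_n)$. We have
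\begin{equation}\label{basic}
Y_{ik}\le Cw_i,\qquad E_{ik}\ge w_i/C,\qquad \ln c_{ik}=(1+\psi_{ik})\ln w_i+\sum_{s\ge1}h_{iks}x_{is}.
\end{equation}
Keep only the term $n=i$ of $D_{ik}$ in \eqref{fix}. Since $\alpha_{ik}\le1$, we obtain
\[
(P_{ik}/c_{ik})^{\eps_k}\le CY_{ik}^{1-\alpha_{ik}}/E_{ik}\le Cw_i^{-\alpha_{ik}},
\]
that is, $x_{ik}\le C+\sum_{s\ge1}h_{iks}x_{is}$. If $m=\max_{i,k}x_{ik}/\omega_k$ is positive, this yields $m\le C+rm$. Hence $x$ is bounded above.

Next, given a market $(n,k)$, choose $i$ with $\lambda_{ink}\ge1/N$. Then $P_{nk}\ge p_{ik}/C$. Also $2Y_{ik}\ge R_{ink}\ge w_n/C$, so $w_i\ge w_n/C$. By \eqref{basic} and $\psi_{ik}\ge0$,
\[
x_{nk}\ge\ln(p_{ik}/w_i)-C\ge\sum_{s\ge1}h_{iks}x_{is}-C.
\]
The same argument, applied to $-x$, shows that $x$ is bounded below.

All trade weights of sector $k_*$ are positive, so the ratios $P_{ik_*}/P_{nk_*}$ are bounded. The ratios $w_i/w_n$ are then bounded as well. Since $\sum_{i,k}Y_{ik}=\sigma\in[1,2]$, all entries of $w,P,I,E$ lie in $[1/C,C]$. Let $\delta\to0$ along a sequence on which all variables converge. Equations \eqref{E1}--\eqref{E4} hold in the limit by continuity. So does \eqref{E5}, because \eqref{fix} gives $c_{ik}^{-\eps_k}D_{ik}=\sigma(1-\delta/Y_{ik})Y_{ik}^{1-\alpha_{ik}}$.
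\end{proof}

\section{Comparison principle and uniqueness of the equilibrium}\label{sec:unique}
We now come to the main result.

\begin{thm}\label{thm:unique}
Suppose that the economy has an admissible vector.
\begin{enumerate}[(i)]
\item All equilibria have the same $(w,P,I)$, up to a common factor.
\item Assume in addition that, in each sector $k$, the vectors $(\kappa_{ink})_{n\in[N]}$ of the critical industries $(i,k)$ are linearly independent. Then the equilibrium is unique.
\end{enumerate}
\end{thm}

The assumption in (ii) is empty when no industry is critical. It cannot be dropped in general.

\begin{ex}
Let $N=K=2$, with labour as the only input and no tariffs. Take $\alpha_{ik}=\kappa_{ink}=L_i=1$ and $\mu_{nk}=1/2$. Every doubly stochastic matrix $Y$ gives an equilibrium in which all wages and price indices equal $1$.
\end{ex}

To prove the theorem we attach a number to every payment, which compares its values in two equilibria. We show that the total cannot decrease as money passes from markets to industries, from industries to their inputs, and from households to markets. Since money circulates, every one of these inequalities must be an equality.

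\subsection{A weighted comparison of two equilibria}
Fix an admissible $\omega$ and two equilibria, and mark the second by primes. For a variable $x$ we write $\gm{x}=\sqrt{xx'}$ and, if both values are positive, $\hat x=\ln(x'/x)$. For $\nu\ge1$ and $\pi\in\R$, let
\[
J_\nu(x;\pi)=\tfrac12\big(x^{\theta}x'^{\,1-\theta}e^{\pi/(2\nu)}+x^{1-\theta}x'^{\,\theta}e^{-\pi/(2\nu)}\big),\qquad\theta=\tfrac12\big(1+\tfrac1\nu\big).
\]
This is defined for all $x,x'\ge0$. For positive values,
\[
J_\nu(x;\pi)=\gm{x}\cosh\frac{\hat x-\pi}{2\nu}.
\]
If $x$ is a payment and $\pi$ is the log change in the price, then $|\hat x-\pi|/\nu$ is the weighted Thompson distance between the two quantities bought.

\begin{lem}\label{lem:elem}
\begin{enumerate}[(a)]
\item We have $J_\nu(\sum_jx_j;\pi)\ge\sum_jJ_\nu(x_j;\pi)$, with equality for $\nu=1$. If $\nu>1$ and all $x_j,x_j'$ are positive, then equality implies that all $\hat x_j$ coincide. The same inequality and equality condition hold for $\gm{\cdot}$.
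\item If $(a_j)$ is a probability vector and $u^2\le\sum_ja_ju_j^2$, then $\cosh u\le\sum_ja_j\cosh u_j$.
\item If $0\le t\le\bar t$, then $(1+t)\cosh u\le\cosh(u\sqrt{1+\bar t}\,)+t$. The inequality is strict if $\bar t>0$ and $u\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is H\"older's inequality. For the other parts, compare power series. In (b), Jensen's inequality gives $u^{2l}\le\sum_ja_ju_j^{2l}$. In (c), we have $1+t\le(1+\bar t)^l$ for $l\ge1$, strictly if $l\ge2$ and $\bar t>0$.
\end{proof}

Let $u_{nk}=\hat E_{nk}-\hat P_{nk}$ and $\theta_k=(1+\gamma_k/\omega_k)/2\ge1$. For $\kappa_{ink}>0$ define
\[
Z_{ink}=\frac{\gm{E_{nk}}}2\Big(\lambda_{ink}^{\theta_k}(\lambda'_{ink})^{1-\theta_k}e^{-u_{nk}/(2\omega_k)}+\lambda_{ink}^{1-\theta_k}(\lambda'_{ink})^{\theta_k}e^{u_{nk}/(2\omega_k)}\Big),
\]
and set $Z_{ink}=0$ otherwise. This is well defined: a share with $\kappa_{ink}>0$ can vanish only for a critical industry, and then $\theta_k=1$. If $(i,k)$ is not critical and $\kappa_{ink}>0$, then $\hat\lambda_{ink}=\eps_k(\hat P_{nk}-\hat p_{ik})$, and therefore
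\begin{equation}\label{Zq}
Z_{ink}=(1+t_{ink})\gm{R_{ink}}\cosh\frac{q_{ink}}{2\omega_k},\qquad q_{ink}=\hat R_{ink}-\hat p_{ik}=u_{nk}+\gamma_k\hat\lambda_{ink}.
\end{equation}

The right-hand inequality in \eqref{adm} controls the markets.

\begin{lem}\label{lem:market}
Every market satisfies $\sum_iZ_{ink}\ge J_{\omega_k}(E_{nk};\hat P_{nk})$. If $\omega_k<\gamma_k$, then equality implies $\lambda_{ink}=\lambda'_{ink}$ for all $i$.
\end{lem}
\begin{proof}
For $\theta_k=1$ the two sides are equal by \eqref{E1}. For $\theta_k>1$, Jensen's inequality gives $\sum_i\lambda_{ink}(\lambda'_{ink}/\lambda_{ink})^{\theta_k}\ge1$, where the sum runs over $\kappa_{ink}>0$. Equality holds only if the two share vectors agree. The same is true with the equilibria exchanged.
\end{proof}

The left-hand inequality in \eqref{adm} controls the industries. Let
\[
V_{ik}=\sum_{s=0}^Ka_{iks}J_{\omega_s}(Y_{ik};\hat P_{is}).
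\]

\begin{lem}\label{lem:industry}
Every industry satisfies
\[
V_{ik}+\sum_nt_{ink}\gm{R_{ink}}\ \ge\ \sum_nZ_{ink}.
\]
Suppose that equality holds and $Y_{ik}>0$, and let $n$ range over the countries with $\kappa_{ink}>0$.
\begin{enumerate}[(a)]
\item If $\xi_k>1$, then $\hat E_{nk}+\eps_k\hat P_{nk}$ does not depend on $n$.
\item If $\bar t_k>0$, then $q_{ink}=0$ for all such $n$.
\end{enumerate}
\end{lem}
\begin{proof}
We drop the indices $i,k$ where no confusion can arise.

\emph{Non-critical industries.} Here $Y,Y'>0$. The formula for $p$ gives $\hat Y-\hat p=\sum_sh_s(\hat Y-\hat P_{is})$. By Cauchy--Schwarz and \eqref{adm},
\[
\Big(\frac{\hat Y-\hat p}{\xi_k}\Big)^2\le\sum_{s=0}^Ka_s\Big(\frac{\hat Y-\hat P_{is}}{\omega_s}\Big)^2.
\]
Recall that $\xi_k\ge1$. Parts (b), (a) and (c) of Lemma \ref{lem:elem}, in this order, and \eqref{Zq} give
\[
V\ \ge\ J_{\xi_k}(Y;\hat p)\ \ge\ \sum_n\gm{R_n}\cosh\frac{q_n}{2\xi_k}\ \ge\ \sum_n\big(Z_n-t_n\gm{R_n}\big).
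\]
If $\xi_k>1$, equality in the second step makes $\hat R_n=\hat E_n+\eps\hat P_n-\eps\hat p$ independent of $n$. If $\bar t_k>0$, equality in the third step gives $q_n=0$.

\emph{Critical industries.} By Lemma \ref{lem:weights}, we have $\bar t_k=0$, $\omega_k=\gamma$, $\hat c=\gamma\sum_sa_s\hat P_{is}$, and
\[
2V=Y\sum_sa_se^{\hat P_{is}/2}+Y'\sum_sa_se^{-\hat P_{is}/2}.
\]
Since $\theta_k=1$ and the two equilibria play symmetric roles, it suffices to show
\begin{equation}\label{crit}
\sum_n\gm{E_n}\lambda_ne^{-u_n/(2\gamma)}\le Y\sum_sa_se^{\hat P_{is}/2}.
\end{equation}
Both sides vanish if $Y=0$, so let $Y>0$. Then $D=c^{\eps}$ and $D'\le(c')^{\eps}$ by \eqref{E5}. Moreover, $R_n/Y$ is the share of the $n$-th term in the sum defining $D$. With $f_n=\exp(\hat E_n+\eps\hat P_n)$ it follows that
\[
\sum_n\frac{R_n}Yf_n=\frac{D'}D\le e^{\eps\hat c}.
\]
The left side of \eqref{crit} equals $\sum_nR_nf_n^{1/(2+2\eps)}$. Two applications of Jensen's inequality give
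\[
\sum_nR_nf_n^{1/(2+2\eps)}\le Ye^{\hat c/(2\gamma)}\le Y\sum_sa_se^{\hat P_{is}/2}.
\]
By strict concavity, equality forces $f_n$ to be constant. This proves (a), and (b) is vacuous.
\end{proof}

\subsection{Uniqueness of wages, prices and sales}
\begin{proof}[Proof of Theorem \ref{thm:unique}]
Apply Lemma \ref{lem:elem}(a) to \eqref{E2}, \eqref{E3} and \eqref{E4}. Since $\hat W_n=\hat w_n$, we obtain for all $n$ and all $s\geq1$
\begin{align}
\gm{W_n}&=\sum_ka_{nk0}J_1(Y_{nk};\hat w_n),\label{c1}\\
\gm{I_n}&\ge\gm{W_n}+\sum_{i,k}t_{ink}\gm{R_{ink}},\label{c2}\\
J_{\omega_s}(E_{ns};\hat P_{ns})&\ge\mu_{ns}J_{\omega_s}(I_n;\hat P_{ns})+\sum_ka_{nks}J_{\omega_s}(Y_{nk};\hat P_{ns}).\label{c3}
\end{align}
Because $\cosh\ge1$, we also have
\begin{equation}\label{c4}
J_{\omega_s}(I_n;\hat P_{ns})\ge\gm{I_n}.
\end{equation}
Let $U=\sum_{n,k}J_{\omega_k}(E_{nk};\hat P_{nk})$. Using first \eqref{c1}, \eqref{c3} and \eqref{c4}, then \eqref{c2}, and then Lemmas \ref{lem:industry} and \ref{lem:market}, we get
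\[
U\ge\sum_{i,k}V_{ik}+\sum_n\big(\gm{I_n}-\gm{W_n}\big)\ge\sum_{i,k}V_{ik}+\sum_{i,n,k}t_{ink}\gm{R_{ink}}\ge\sum_{i,n,k}Z_{ink}\ge U.
\]
Hence every inequality used is an equality.

By Lemma \ref{lem:weights}, critical industries contribute nothing to the sum in \eqref{c2}, and nothing to the sum in \eqref{c3} when $\omega_s>1$. The equality condition of Lemma \ref{lem:elem}(a) therefore applies to the nonzero terms. Writing $z_n=\hat w_n$, we conclude from \eqref{c2}, \eqref{c4} and \eqref{c3} that
\begin{equation}\label{eqcase}
\hat I_n=\hat P_{ns}=z_n\quad\text{for all }s,\qquad\qquad\hat E_{ns}=z_n\quad\text{if }\omega_s>1.
\end{equation}

To see that $z$ is constant, take $k=k_*$. Suppose first that $\xi_k>1$. Some industry of this sector has positive sales, and Lemma \ref{lem:industry}(a) with \eqref{eqcase} shows that $(1+\eps_k)z_n$ is independent of $n$. Suppose now that $\xi_k=1$, so that the sector has no critical industry. If $\bar t_k=0$, then $\omega_k=1<\gamma_k$, and Lemma \ref{lem:market} gives $\hat\lambda_{ink}=0$. If $\bar t_k>0$, then Lemma \ref{lem:industry}(b) and \eqref{Zq} show that $\hat\lambda_{ink}$ is independent of $i$, so it vanishes by \eqref{E1}. In both cases $z_n=\hat P_{nk}=\hat p_{1k}$ for all $n$. This proves (i).

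For (ii), rescale so that $(w,P,I)=(w',P',I')$. Consider a sector with $\omega_k>1$. By \eqref{eqcase} we have $D_{ik}=D'_{ik}$, so \eqref{E5} gives $Y_{ik}=Y'_{ik}$ for its non-critical industries. Equation \eqref{E1} then yields
\[
\sum_{i\,:\,\alpha_{ik}=1}\kappa_{ink}\,c_{ik}^{-\eps_k}(Y_{ik}-Y'_{ik})=0\qquad\forall n,
\]
and linear independence gives $Y_{ik}=Y'_{ik}$ for the critical ones. In a sector with $\omega_k=1$, we have $\psi_{ik}=0$ by \eqref{chain}, and hence $\lambda_{ink}=\lambda'_{ink}$. Thus $\sum_i|Y_{ik}-Y'_{ik}|\le\sum_n|E_{nk}-E'_{nk}|$ in every sector. With \eqref{E4},
\[
\|Y-Y'\|_1\le\|E-E'\|_1\le\big(1-\min_{i,k}a_{ik0}\big)\|Y-Y'\|_1.
\]
So $Y=Y'$ and $E=E'$.
\end{proof}

\section{Multiplicity of equilibria}\label{sec:mult}
In this section the technology is common and $\rho(H)<1$. We set
\[
\eta=(\Id-H)^{-1}(h_{k0})_{k\in[K]}.
\]
To the $K$ given sectors we add a \emph{plain sector} $K+1$. It produces from labour alone under constant returns, is not used as an input, and has an arbitrary trade elasticity. Since $g_{K+1}=1$, adding it does not affect the criterion of Proposition \ref{prop:g}. The next theorem shows that this criterion is necessary, apart from exceptional parameter values.

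\begin{thm}\label{thm:sharp}
Consider a common technology with $\rho(H)<1$ and $\eps_s\psi_s\ne1$ for all $s$. Suppose that $g_k>\gamma_k^2$ and $\eta_k\ne\gamma_k$ for some $k$. Then some economy with this technology, a plain sector, no tariffs and positive trade weights has two non-proportional equilibria in which all sales are positive.
\end{thm}

The same construction shows that tariffs alone can destroy uniqueness.

\begin{thm}\label{thm:tariff}
Consider three sectors with constant returns. Sector $1$ uses labour with share $a\in(0,1)$ and good $2$ with share $1-a$. Sectors $2$ and $3$ use only labour. If $t>0$ satisfies
\begin{equation}\label{tariffcond}
1+\frac{(1-a)t^2}{a+t}>\gamma_1^2,
\end{equation}
then some economy with this technology and positive trade weights has two non-proportional equilibria. Its only tariffs are at rate $t$, on some imports of good $2$.
\end{thm}

For instance, \eqref{tariffcond} holds for $a=1/4$, $\eps_1=4$ and $t=1$. For any given $t>0$ it holds once $\eps_1$ is large enough. In the other direction, these economies have an admissible vector when $1+t\le\gamma_2^2$ and $1+(1-a)t\le\gamma_1^2$. The two thresholds for $\gamma_1$ agree in the limit $a\to0$.

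Both proofs exhibit a change of sign in a Jacobian determinant. This use of degree theory is classical in general equilibrium \cite{Dierker,Kehoe}. The work lies in finding the trade network.

\subsection{Trade tables and their Jacobians}
Fix the technology, including the plain sector, and the tariffs. A \emph{table} consists of revenues $R_{ink}\ge0$ and final expenditures $X_{nk}\ge0$. We put
\begin{gather*}
Y_{ik}=\sum_nR_{ink},\qquad E_{nk}=\sum_i(1+t_{ink})R_{ink},\\
W_i=\sum_ka_{k0}Y_{ik},\qquad I_n=W_n+\sum_{i,k}t_{ink}R_{ink},
\end{gather*}
and require $\sum_kX_{nk}=I_n>0$ and $E_{ns}=X_{ns}+\sum_ka_{ks}Y_{nk}$. An industry or market is \emph{idle} if its $Y_{ik}$ or $E_{nk}$ is zero, and \emph{active} otherwise. We also require every sector to have an active industry.

The shares of a table are $\mu_{nk}=X_{nk}/I_n$, $\lambda_{ink}=(1+t_{ink})R_{ink}/E_{nk}$ and $m_{ink}=R_{ink}/Y_{ik}$. In an idle market, we give the whole share $\lambda$ to one fixed active industry of the sector. For an idle industry, we let $(m_{ink})_n$ be the probability vector proportional to $(E_{nk}/(1+t_{ink}))_n$.

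The shares define a Markov chain that follows a unit of money. From household $n$ it moves to market $(n,k)$ with probability $\mu_{nk}$. From market $(n,k)$ it moves to industry $(i,k)$ with probability $\lambda_{ink}/(1+t_{ink})$, and otherwise to household $n$. From industry $(i,k)$ it moves to market $(i,s)$ with probability $a_{ks}$, and to household $i$ with probability $a_{k0}$. The table identities say precisely that $(I,E,Y)$ is a stationary measure. We call the table \emph{connected} if all households communicate in this chain.

We next write down the linearised model, with dots for logarithmic differentials and $z=\dot w$. Given $(\dot P,\dot Y,z)$, define $\dot p$, $\dot\lambda$, $\dot I$ and, on active markets, $\dot E$ by
\begin{align*}
\dot p_{ik}&=h_{k0}z_i+\sum_{s\ge1}h_{ks}\dot P_{is}-\psi_k\dot Y_{ik},&
\dot\lambda_{ink}&=\eps_k\Big(\sum_j\lambda_{jnk}\dot p_{jk}-\dot p_{ik}\Big),\\
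I_n\dot I_n&=W_nz_n+\sum_{i,k}t_{ink}R_{ink}(\dot\lambda_{ink}+\dot E_{nk}),&
E_{ns}\dot E_{ns}&=X_{ns}\dot I_n+\sum_ka_{ks}Y_{nk}\dot Y_{nk}.
\end{align*}
The last two equations are solved as in \eqref{income}. Consider the linear forms
\begin{gather}
\dot P_{nk}-\sum_i\lambda_{ink}\dot p_{ik},\qquad\qquad\dot Y_{ik}-\sum_nm_{ink}(\dot\lambda_{ink}+\dot E_{nk}),\label{inner}\\
W_iz_i-\sum_ka_{k0}Y_{ik}\dot Y_{ik}.\label{outer}
\end{gather}
Set $z_N=0$ and omit \eqref{outer} for $i=N$. The resulting square matrix is the \emph{Jacobian} $\Jac$ of the table.

\begin{lem}\label{lem:degree}
Consider a continuous path of connected tables with a common zero pattern. If $\det\Jac$ has opposite signs at its ends, then some economy with the same technology and tariffs, and with positive trade weights, has two non-proportional equilibria with positive sales.
\end{lem}
\begin{proof}
Assume first that all entries of the tables are positive. A positive table is an equilibrium, with all $w_i=P_{nk}=1$, of the economy with $L_i=W_i$ and $\kappa_{ink}=\lambda_{ink}Y_{ik}^{-\eps_k\psi_k}$. In this economy, take any positive $(P,Y,w)$ with $w_N=1$. Compute $p$, take trade shares proportional to $\kappa_{ink}p_{ik}^{-\eps_k}$, and solve \eqref{E3} and \eqref{E4}. Let $\Phi(\ln P,\ln Y,\ln w)$ have the components
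\[
\ln P_{nk}+\frac1{\eps_k}\ln\sum_i\kappa_{ink}p_{ik}^{-\eps_k},\qquad\ln\frac{Y_{ik}}{\sum_nR_{ink}},\qquad w_iL_i-\sum_ka_{k0}Y_{ik}\quad(i<N).
\]
By \eqref{walras}, every zero of $\Phi$ is an equilibrium. Moreover $\Phi(0)=0$ and $D\Phi(0)=\Jac$. On a small ball around $0$, the maps $\Phi$ at the two ends of the path have Brouwer degrees $1$ and $-1$. By homotopy invariance, some $\Phi$ along the path vanishes on the boundary of the ball. This is a second equilibrium with $w_N=1$.

In general, replace the shares by $(1-\delta)\lambda_{ink}+\delta/N$ and $(1-\delta)\mu_{nk}+\delta/(K+1)$. The Markov chain becomes irreducible. Its stationary measure, normalised to the original total mass, defines a positive table that varies continuously along the path. The original chain has only one closed class, because every state leads to a household. The new tables therefore converge to the old ones as $\delta\to0$.

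The shares $m_{ink}$ converge too. For an idle industry this holds because its new share in every market is $\delta/N$. The coefficients of $\dot I$ converge, and so do those of $\dot E$ on active markets. On an idle market, the new $\dot E_{nk}$ is a convex combination of $\dot I_n$ and entries of $\dot Y$, and its coefficient $m_{ink}$ in \eqref{inner} tends to $0$. Thus the Jacobians converge, and for small $\delta$ the first case applies.
\end{proof}

\subsection{Supply chains}
Call a country \emph{self-sufficient} if it buys all its intermediate inputs from its own industries. A \emph{supply chain} for good $k$ is a finite rooted tree of countries. Country $j$ delivers one good $k_j$ to its parent, and the root delivers good $k$. Some leaves other than the root may be self-sufficient. Every other country produces only $k_j$, and it has one child for each intermediate input of $k_j$, from which it buys all of that input. These purchases may carry tariffs.

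The sales of the root determine all flows in the chain linearly. Let $\phi_j>0$ be the wages plus tariff revenue of country $j$ per unit of these sales. Let $\chi_j$ be the product of the output elasticities along the path from the root to $j$, multiplied by $\eta_{k_j}$ if $j$ is self-sufficient and by $h_{k_j0}$ otherwise. Conservation of money and the identity $\eta_k=h_{k0}+\sum_{s\ge1}h_{ks}\eta_s$ give
\[
\sum_j\phi_j=1\qquad\text{and}\qquad\sum_j\chi_j=\eta_k.
\]
Suppose that all sales in the chain have the same differential $y$. Each of its industries then satisfies $y-\dot p_{jl}=h_{l0}(y-z_j)+\sum_{s\ge1}h_{ls}(y-\dot P_{js})$, and each $\dot P_{js}$ that occurs is the $\dot p$ of the sole supplier. In a self-sufficient country the unique solution is $y-\dot p_{jl}=\eta_l(y-z_j)$, since $\rho(H)<1$. Substituting up the tree, we obtain
\begin{equation}\label{rootprice}
\dot p_{\mathrm{root}}=(1-\eta_k)y+\sum_j\chi_jz_j.
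\end{equation}

\begin{lem}\label{lem:chain}
Assume $\eps_s\psi_s\ne1$ for all $s$, and $\eta_k\ne\gamma_k$. If a supply chain for good $k$ satisfies
\[
G=\sum_j\frac{\chi_j^2}{\phi_j}>\gamma_k^2,
\]
then there is a path of tables as in Lemma \ref{lem:degree} whose only tariffs are those inside copies of the chain.
\end{lem}
\begin{proof}
We write $\gamma=\gamma_k$ and $\eta=\eta_k$.

\emph{Step 1: a negative direction.} Consider the quadratic form
\[
Q(d)=\frac12\sum_j\phi_jd_j^2+\frac1{\gamma-\eta}\Big(\sum_j\phi_jd_j\Big)\Big(\sum_j\chi_jd_j\Big).
\]
Let $\sigma$ be the sign of $\gamma-\eta$ and put $\zeta=1-\sigma\eta/\sqrt G$. Since $\sqrt G>\gamma$, we have $\zeta\sqrt G>|\gamma-\eta|>0$. For $d_j=1-\sigma\chi_j/(\phi_j\sqrt G)$, the three sums in $Q$ equal $2\zeta$, $\zeta$ and $-\sigma\zeta\sqrt G$. Hence $Q(d)=\zeta\,(1-\zeta\sqrt G/|\gamma-\eta|)<0$. By continuity and homogeneity there is an integer vector $d$ with $Q(d)<0$, which we now fix. The function
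\[
f(\vartheta)=\sum_j\phi_j(1-\cos\vartheta d_j)+\frac1{\gamma-\eta}\Big(\sum_j\phi_j\sin\vartheta d_j\Big)\Big(\sum_j\chi_j\sin\vartheta d_j\Big)
\]
equals $Q(d)\vartheta^2+O(\vartheta^4)$. Choose an integer $\ell\geq 2$ with $f(2\pi/\ell)<0$.

\emph{Step 2: the tables.} We arrange countries in groups indexed by $x\in\Z/\ell\Z$. The parameters are numbers $\beta_{xx'}=\beta_{x'x}>0$ for $x\ne x'$, and a large number $M$. All countries introduced below are distinct.
\begin{itemize}
\item For each $x$, take two copies $(x,+)$ and $(x,-)$ of the chain, and put country $j$ of copy $(x,\pm)$ in group $x\pm d_j$. Add to group $x$ a buyer country whose households spend $1/2$ on each of the two roots.
\item For each ordered pair $x\ne x'$, add a buyer country to group $x$ and a self-sufficient country to group $x'$. The households of the former spend $\beta_{xx'}/K$ on each of the goods $1,\dots,K$ of the latter.
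\item Every country has sales $M$ in the plain sector. Its households spend the rest of their income on the plain good, in equal parts from the countries of their group.
\end{itemize}
In group $x$, the income from goods $1,\dots,K$ and the final expenditure on them both equal $1+\sum_{x'}\beta_{xx'}$. So the demand for the plain good matches its sales. For large $M$ we obtain a connected table, whose zero pattern does not depend on $\beta$.

\emph{Step 3: eliminating prices and sales.} We claim that, for each $z\in\R^N$, the forms \eqref{inner} vanish for exactly one $(\dot P,\dot Y)$.

A sole supplier has $\dot\lambda=0$. Inside a copy of the chain, the $\dot Y$ of each active industry below the root is thus an average of those of its customers. It follows that they all equal the value $y$ at the root, and the prices are determined as in \eqref{rootprice}. Likewise, in a self-sufficient country of the second item, the sales of goods $1,\dots,K$ have differential $z_n$, where $n$ is the buyer, and its prices are determined.

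Let $n$ be the buyer of the copies $(x,\pm)$. It collects no tariffs, so $\dot E_{nk}=z_n$. The roots have $y_\pm=z_n\pm v_x$, where $v_x=-\eps_k(\dot p_+-\dot p_-)/2$. By \eqref{rootprice} this is equivalent to
\begin{equation}\label{vx}
v_x=-\frac1{2(\gamma-\eta)}\sum_j\chi_j\big(z_{(x,+,j)}-z_{(x,-,j)}\big).
\end{equation}
This determines all tariff revenues, and hence $\dot I$. For a country $i$ in group $x$, the plain sector has $\dot P_{i,K+1}=\bar z_x$ and
\begin{equation}\label{plain}
M\dot Y_{i,K+1}=-M\eps_{K+1}(z_i-\bar z_x)+\frac1{N_x}\sum_{n\in x}X_{n,K+1}\dot I_n,
\end{equation}
where $N_x$ is the size of the group and $\bar z_x$ is the mean of $z$ over it. An idle market takes its $\dot P$ from an active industry. Finally, the $\dot Y_{is}$ of an idle industry occurs only in its own equation, with coefficient $1-\eps_s\psi_s\ne0$. This proves the claim.

Substituting the solution into \eqref{outer} defines an $N\times N$ matrix $S$. Let $S^\circ$ be $S$ without row and column $N$. By the Schur complement formula, $\det\Jac=\Delta\det S^\circ$, where $\Delta$ is the determinant of \eqref{inner} in the variables $(\dot P,\dot Y)$. The factor $\Delta$ is nonzero and continuous in $\beta$.

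\emph{Step 4: passing to groups.} Let $X_n^0$ be the final expenditure of $n$ on goods $1,\dots,K$. It is nonzero only for buyers, for which $\dot I_n=z_n$. Hence $X_{n,K+1}\dot I_n=I_n\dot I_n-X_n^0z_n$, which is $Mz_n$ plus terms independent of $M$. By \eqref{plain},
\[
S=M(1+\eps_{K+1})(\Id-\Pi)+S_0,
\]
where $\Pi$ is the orthogonal projection that averages over groups and $S_0$ is independent of $M$. The same identity shows that $\sum_{i\in x}(Sz)_i$ equals $\sum_{n\in x}X^0_nz_n$ minus the differential of the wage bills and tariff revenues that group $x$ receives from goods $1,\dots,K$. If $z$ takes a constant value $z_x$ on each group, this sum is
\[
(Tz)_x=z_x-\frac12\sum_j\phi_j\big(z_{x-d_j}+v_{x-d_j}+z_{x+d_j}-v_{x+d_j}\big)+\sum_{x'\neq x}\beta_{xx'}(z_x-z_{x'}).
\]
Let $T^\circ$ be the $\ell\times\ell$ matrix $T$ without the row and column of the group of country $N$. After row and column $N$ are deleted, $\Id-\Pi$ is positive semidefinite, and its kernel is spanned by the indicator vectors of the other $\ell-1$ groups. Splitting $\R^{N-1}$ into this kernel and its orthogonal complement gives
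\begin{equation}\label{asym}
\det S^\circ=M^{N-\ell}\big(C\det T^\circ+o(1)\big)\qquad(M\to\infty)
\end{equation}
with a constant $C>0$.

\emph{Step 5: the change of sign.} By \eqref{vx}, at $\beta=0$ the matrix $T$ is circulant, with eigenvalues $f(2\pi l/\ell)$ for $0\le l<\ell$. It is therefore symmetric, annihilates constants and has a negative eigenvalue. So $T^\circ$ has a negative eigenvalue at $\beta=0$. The parameter $\beta_{xx'}$ adds $\beta_{xx'}(z_x-z_{x'})^2$ to the quadratic form of $T$. Hence $T^\circ$ is positive definite when all $\beta_{xx'}$ are large, and $\det T^\circ$ vanishes at some positive $\beta$.

Each $\beta_{xx'}$ enters through a matrix of rank one, so $\det T^\circ$ is affine in each of them. It is thus a nonzero harmonic polynomial. By the maximum principle it takes both signs near each of its zeros. Choose positive $\beta^0,\beta^1$ at which the signs are opposite, and then take $M$ large. On the segment from $\beta^0$ to $\beta^1$ the sign of $\Delta$ is constant. By \eqref{asym}, this segment is the required path.
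\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $l_0\geq1$ with $\sum_{l<l_0}(B^lb)_k>\gamma_k^2$. Take the tariff-free supply chain for good $k$ whose self-sufficient countries are exactly those at depth $l_0$. For a country at depth $l<l_0$, the number $\phi_j$ is the product of the cost shares along its path, times $a_{k_j0}$. The number $\chi_j$ is the corresponding product of output elasticities. The countries at depth $l$ therefore contribute $(B^lb)_k$ to $G$. Thus $G>\gamma_k^2$, and Lemmas \ref{lem:chain} and \ref{lem:degree} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tariff}]
Here $K=2$, sector $3$ is plain, $\psi_s=0$ and $\eta_1=1\ne\gamma_1$. Take a root that produces good $1$ and imports good $2$ from one child under the tariff $t$. Then
\[
\phi=\Big(\frac{a+t}{1+t},\ \frac{1-a}{1+t}\Big),\qquad\chi=(a,\,1-a),\qquad G=1+\frac{(1-a)t^2}{a+t}.
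\]
Lemmas \ref{lem:chain} and \ref{lem:degree} apply again.
\end{proof}

\section{Applications to quantitative trade models}\label{sec:appl}
We now make the hypothesis explicit for three standard models, and then compare the results with those in the literature.

\subsection{Uniqueness in the standard models}
Let $\bar\eps=\max_k\eps_k$ and $\underline a=\min_{i,k}a_{ik0}$.

\begin{thm}\label{thm:appl}
In each of the following cases an equilibrium exists, and wages, price indices and incomes are unique up to a common factor. The whole equilibrium is unique if no industry is critical, or if the matrix $(\kappa_{ink})_{i,n}$ is nonsingular in every sector that has a critical industry.
\begin{enumerate}[(i)]
\item \emph{The KLR model.} Labour is the only input, there are no tariffs, and $\eps_k\psi_{ik}\le1$ for all $i,k$.
\item \emph{The Caliendo--Parro model with balanced trade.} Returns are constant, that is $h=a$, and all tariffs satisfy
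\[
t_{ink}\le\frac{\underline a\,(2\bar\eps+1)}{(\bar\eps+1)^2-\underline a\,(2\bar\eps+1)}.
\]
\item \emph{Linkages with economies of scale in value added.} There are no tariffs, $h_{iks}=a_{iks}$ for $s\ge1$, and $h_{ik0}=(1+\nu_{ik})a_{ik0}$ with $0\le\nu_{ik}\le1/\bar\eps$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorems \ref{thm:exist} and \ref{thm:unique}, it suffices to find an admissible vector. In (i) take $\omega_k=\gamma_k$. In the other cases take $\omega_k=\gamma:=1+1/\bar\eps$ for all $k\ge1$. In (ii) the sum in \eqref{adm} is at most $\gamma^2-\underline a(\gamma^2-1)$, and the tariff bound says that $1+\bar t_k$ times this number is at most $\gamma^2$. In (iii) the sum equals $a_{ik0}(1+\nu_{ik})^2+(1-a_{ik0})\gamma^2\le\gamma^2$.
\end{proof}

In case (i), employment is $L_{ik}=Y_{ik}/w_i$ and the trade shares are proportional to $\kappa_{ink}L_{ik}^{\alpha_{ik}}w_i^{-\eps_k}$. This is the system of \cite{KLR17,KLR}, so (i) is the KLR conjecture. In case (ii) with $\bar\eps=4$ and $\underline a=1/2$, tariffs may be as high as $9/41\approx22\%$. Solving \eqref{adm} sector by sector can give a wider range.

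\subsection{Relation to earlier results}

\subsubsection*{Economies of scale without intermediate goods:}
Under the condition $\eps_k\psi_k\le1$, uniqueness in the world economy was known for two countries and for frictionless trade \cite{KLR17,KLR}. Bifulco, Gl\"uck, Krebs and Kukharskyy \cite{BGKK} treated any number of countries with costly trade, but only for $\psi_k=0$. Their Perron--Frobenius argument requires a consistent sign pattern in the Jacobian. The general criterion of Allen, Arkolakis and Li \cite{AAL} is close in spirit to \cite{GTH}, and bounds the spectral radius of a matrix of absolute elasticities. As explained in \cite{BGKK}, it does not cover multi-sector models whose trade elasticities differ across sectors. Theorem \ref{thm:appl}(i) covers the whole conjectured range.

\subsubsection*{Economies of scale with input-output linkages:}
The closest work is \cite{BJKR}, which treats a small open economy. In our notation its condition is $\eps_k((\Id-H)^{-1}\psi)_k<1$, that is, $\eta_k<\gamma_k$ for all $k$. By Proposition \ref{prop:g} and Theorems \ref{thm:unique} and \ref{thm:sharp}, the threshold for many countries is given by $\sqrt{g_k}$ instead of $\eta_k$. When the economies of scale are in value added, $\eta_k$ is the mean of $1+\nu_s$ over the labour embodied in good $k$, and $\sqrt{g_k}$ is its root mean square. Dispersion of scale elasticities along a supply chain is thus a separate source of multiplicity.

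\begin{ex}
Let sector $2$ use only labour, with $h_{20}=1.3$ and $\eps_2=3$. Let sector $1$ have constant returns, with $a_{10}=0.8$, $a_{12}=0.2$ and $\eps_1=16$. Then $\eta=(1.06,\,1.3)$ lies strictly below $\gamma=(1.0625,\,4/3)$. However, $g_1=1.138>\gamma_1^2$. By Theorem \ref{thm:sharp}, some world with these two sectors and a plain sector has several equilibria.
\end{ex}

\subsubsection*{Constant returns and tariffs:}
With constant returns and no tariffs the economy is convex and undistorted. Jain and Varadarajan \cite{JV} describe the equilibria of related nested CES economies by a convex program, and we do not regard this special case as a main contribution. With tariffs, Alvarez and Lucas \cite{AL} give sufficient conditions for a model with one traded sector. For the model of \cite{CP}, we know of no earlier tariff bound that is uniform in the number of countries, the trade costs and the input-output structure. Theorem \ref{thm:tariff} shows that some such bound is needed, and that it must depend on the trade elasticities.

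\subsubsection*{Scope of the results:}
We have assumed balanced trade, labour that is immobile between countries, and positive consumption shares. The economies of Section \ref{sec:mult} have many countries, and no symmetry or home bias is imposed on their trade weights. A weaker condition than \eqref{adm} may therefore suffice for a fixed number of countries or for a restricted geography. With tariffs or country-specific technologies, \eqref{adm} is sufficient, but we do not claim that it is necessary.

\end{document}
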